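# STRONG CONNECTIVITY OF PRINCIPAL ABELIAN AUTOMATA AND OF CARRY GRAPHS IN ALGEBRAIC BASES

Claude

*Autonomous unpublished manuscript*

For an expanding algebraic integer $\alpha$ of degree $d$ and norm $\pm2$, the *principal automaton* $\mathfrak A_\alpha$ is the transducer which adds $1$ or $-1$ to expansions in base $\alpha$ with digits $0$ and $1$. The *strongly connected component conjecture* of the theory of abelian automaton groups asserts that its nonzero states form a single strongly connected component unless $\alpha^d=2$.

We prove this conjecture. More generally, we determine the components and the period of the carry graph for every expanding algebraic base with its standard digits, and for every contractive shift radix system whose carries can all be absorbed. Both invariants can be read off from the signs of the coefficients of the associated polynomial. We also deduce an asymptotic formula for the probability that a carry survives $n$ places.

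## 0. Conventions

- The standard basis of $\mathbb R^d$ is $\mathbf e_1,\ldots,\mathbf e_d$, and we write $\mathbf{rx}=r_1x_1+\cdots+r_dx_d$.
- Graphs are directed. A vertex is *reachable* from another if a walk, possibly of length zero, leads to it.
- The *period* of a strongly connected graph is the greatest common divisor of the lengths of its closed walks.
- A nonconstant polynomial is *expanding* if it has no zero in the closed unit disc. An algebraic number is expanding if its minimal polynomial is.
- A real polynomial $f$ with $f(0)\ne0$ is *one-signed* if $f(z)/f(0)=1-c_1z-\cdots-c_nz^n$ with all $c_j\ge0$.

## 1. Introduction

In 2004 Nekrashevych and Sidki [11] described the free abelian groups generated by finite automata over a binary alphabet. Each such automaton comes with an expanding algebraic integer $\alpha$ of norm $\pm2$. The automata themselves were subsequently studied by Sutner, Okano, Becker and Grossack (see [5,8,12]).

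Given $\alpha$, of degree $d$, consider the transducer with state set $\mathbb Z[\alpha]$ which, in state $\xi$, reads $s\in\{0,1\}$, writes $s'\in\{0,1\}$ and moves to the state $\eta$ determined by $\xi+s=s'+\alpha\eta$. Its transitions are

$$\xi\to\frac{\xi}{\alpha}\quad\text{if }\xi\in\alpha\mathbb Z[\alpha],\qquad \xi\to\frac{\xi\pm1}{\alpha}\quad\text{otherwise}.\tag{1.1}$$

The states reachable from $1$ or $-1$ form the *principal automaton* $\mathfrak A_\alpha$ of Okano [12]. It occurs in the group generated by any abelian automaton belonging to $\alpha$ [8].

If $\alpha^d=2$, its nonzero states form two disjoint cycles. The *strongly connected component conjecture* (see [8]) says that in every other case they form one strongly connected component. In particular $-1$ should be reachable from $1$. The conjecture is usually phrased for the matrix of multiplication by $\alpha^{-1}$, and the exception is then the characteristic polynomial $X^d-\frac12$.

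The tiling theorem of Lagarias and Wang [10] implies that $0$ is reachable from every state (compare [3]). From this one sees quickly that there are at most two nonzero components. The problem is to decide when they coincide.

The present paper proves the conjecture and determines the period of $\mathfrak A_\alpha\setminus\{0\}$ (Theorem 4.3). The argument works for any number of digits. For an arbitrary expanding algebraic base, the corresponding graph is strongly connected exactly when the minimal polynomial is not one-signed (Theorem 4.2). Graphs of this kind also describe boundaries of self-affine tiles, where strong connectivity appears as a hypothesis [4].

It is convenient to work with the *shift radix systems* of Akiyama *et al.* [2]. For $\mathbf r\in\mathbb R^d$ with $r_1\ne0$, put

$$R\mathbf x=(x_2,\ldots,x_d,-\mathbf{rx}),\qquad g(z)=\sum_{j=0}^dg_jz^j=1+r_dz+\cdots+r_1z^d.\tag{1.2}$$

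The eigenvalues of $R$ are the reciprocals of the zeros of $g$. Let $G_{\mathbf r}$ be the graph on $\mathbb Z^d$ with edges

$$\mathbf x\to(x_2,\ldots,x_d,-\lfloor\mathbf{rx}\rfloor),\qquad \mathbf x\to(x_2,\ldots,x_d,-\lceil\mathbf{rx}\rceil).\tag{1.3}$$

The first rule is the shift radix system. The two rules together define the sets of witnesses of [2, Theorem 5.1] and the graphs of witnesses of [14]. Equivalently, the successors of $\mathbf x$ are the integer vectors

$$R\mathbf x+\varepsilon\mathbf e_d\qquad(|\varepsilon|<1).\tag{1.4}$$

Negation is an automorphism of $G_{\mathbf r}$, and the only successor of $\mathbf 0$ is $\mathbf 0$.

The proofs drive many trajectories by one common input and examine the last moment before all of them have merged (Section 2). If there are two components, this shows that each lies in an open half-space. A Perron–Frobenius argument then forces $g$ to be one-signed. Applied to a large ball of trajectories, the same device determines the period. Both arguments are in Section 3. Algebraic bases are treated in Section 4 and the propagation of carries in Section 5.

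## 2. Preliminary Results

**Definition 2.1.** *The parameter $\mathbf r$ is* contractive *if $g$ is expanding. It is* synchronizing *if $\mathbf 0$ is reachable from every vertex of $G_{\mathbf r}$.*

*Let $W^+$ be the set of nonzero vertices reachable from $\mathbf e_d$. Put $W=W^+\cup(-W^+)$, and let $\Gamma_{\mathbf r}$ be the subgraph of $G_{\mathbf r}$ induced on $W$.*

Consider an infinite walk $\mathbf x_n=R\mathbf x_{n-1}+\varepsilon_n\mathbf e_d$, $n\ge1$. Its vertices are the windows $\mathbf x_n=(a_{n-d+1},\ldots,a_n)$ of an integer sequence, and

$$\varepsilon_n=\sum_{j=0}^dg_ja_{n-j}\qquad(n\ge1).\tag{2.1}$$

If $\mathbf x_0=\mathbf e_d$, the series $a(z)=\sum_{n\ge0}a_nz^n$ therefore satisfies

$$g(z)a(z)=1+\sum_{n\ge1}\varepsilon_nz^n.\tag{2.2}$$

When a walk from $\mathbf e_d$ reaches $\mathbf 0$, we call $a\in\mathbb Z[z]$ a *carry polynomial*.

**Lemma 2.2.** *Let $\mathbf r$ be contractive.*

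*(i) Only finitely many vertices are reachable from a given vertex. An infinite walk with $\varepsilon_n\to0$ reaches $\mathbf 0$.*

*(ii) $W^+$ contains a basis of $\mathbb Z^d$, and $\mathbf e_d,R\mathbf e_d,\ldots,R^{d-1}\mathbf e_d$ is a basis of $\mathbb R^d$.*

*(iii) The nonzero predecessors of $\mathbf 0$ are the vertices $k\mathbf e_1$ with $0<|r_1k|<1$. The other successor of such a vertex is $-\operatorname{sgn}(r_1k)\mathbf e_d$.*

**Proof.** We have $\mathbf x_n=R^n\mathbf x_0+\sum_{j=1}^n\varepsilon_jR^{n-j}\mathbf e_d$ and $\sum_n\|R^n\|<\infty$. Hence the walks from $\mathbf x_0$ are uniformly bounded. If $\varepsilon_n\to0$, the integer vectors $\mathbf x_n$ tend to $\mathbf 0$. This proves (i).

For $0\le n<d$, the vector $R^n\mathbf e_d$ has its first nonzero entry in position $d-n$, and this entry is $1$. The same holds for the vertex $\mathbf x_n$ of any walk from $\mathbf e_d$. This proves (ii).

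Finally, a predecessor of $\mathbf 0$ has the form $k\mathbf e_1$, and $R(k\mathbf e_1)=-r_1k\mathbf e_d$. Thus (iii) follows from (1.4). □

**Lemma 2.3.** *Let $\mathbf r$ be contractive and synchronizing. From every nonzero vertex there is a walk of positive length to $\mathbf e_d$ or $-\mathbf e_d$. Moreover:*

*(i) If $-\mathbf e_d\in W^+$, then $\Gamma_{\mathbf r}$ is strongly connected.*

*(ii) If $-\mathbf e_d\notin W^+$, then $W^+$ and $-W^+$ are disjoint and strongly connected, and no edge joins them.*

**Proof.** Follow a walk until it first reaches $\mathbf 0$, and change the last step according to Lemma 2.2(iii). This gives the first assertion.

In case (i), symmetry shows that $\mathbf e_d$ and $-\mathbf e_d$ are reachable from each other, and the claim follows. In case (ii), every vertex of $W^+$ reaches $\mathbf e_d$ but not $-\mathbf e_d$, and the reverse holds in $-W^+$. Each of the two sets is closed under taking nonzero successors. □

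For an *input* $u\in\mathbb R$ define

$$\phi_u:\mathbb Z^d\to\mathbb Z^d,\qquad \phi_u(\mathbf x)=(x_2,\ldots,x_d,-\lfloor\mathbf{rx}+u\rfloor).\tag{2.3}$$

**Lemma 2.4.** *For $\mathbf x,\mathbf y\in\mathbb Z^d$, the vector $\phi_u(\mathbf x)-\phi_u(\mathbf y)$ is a successor of $\mathbf x-\mathbf y$. If $u$ is uniformly distributed on $[0,1)$, the successor $R(\mathbf x-\mathbf y)+\varepsilon\mathbf e_d$ occurs with probability $1-|\varepsilon|$. In particular, every successor occurs for some $u$.*

**Proof.** Put $s=\mathbf r(\mathbf x-\mathbf y)$ and $t=\mathbf{ry}+u$. Then $\lfloor s+t\rfloor-\lfloor t\rfloor$ equals $\lfloor s\rfloor$ or $\lceil s\rceil$. If $s\notin\mathbb Z$ and $t$ is uniform modulo $1$, the second value has probability $s-\lfloor s\rfloor$. □

**Lemma 2.5.** *Let $\mathbf r$ be synchronizing, and let $B\subset\mathbb Z^d$ be finite with $|B|\ge2$. There are $n\ge0$ and a nonconstant map $\Phi:B\to\mathbb Z^d$ such that, for all $\mathbf x,\mathbf y\in B$,*

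*(i) a walk of length $n$ leads from $\mathbf x-\mathbf y$ to $\Phi(\mathbf x)-\Phi(\mathbf y)$;*

*(ii) $\Phi(\mathbf x)-\Phi(\mathbf y)$ is a predecessor of $\mathbf 0$.*

**Proof.** By Lemma 2.4, any two points are identified by a suitable composition of maps $\phi_u$. Merging one pair after another, as is standard for synchronizing automata [7], we obtain a composition which is constant on $B$. Take a shortest one, say $\phi_{u_{n+1}}\circ\cdots\circ\phi_{u_1}$, and let $\Phi$ be the restriction of $\phi_{u_n}\circ\cdots\circ\phi_{u_1}$ to $B$. Both properties follow from Lemma 2.4. □

For a symmetric set $E\subset\mathbb Z^d$, call $B\subset\mathbb Z^d$ *$E$-connected* if any two of its points are joined by a sequence in $B$ whose consecutive differences lie in $E$.

**Lemma 2.6.** *Let $E$ be a finite symmetric generating set of a nonzero subgroup $L\subseteq\mathbb Z^d$. For all sufficiently large $\rho$, the Euclidean ball $\{\mathbf x\in L:\|\mathbf x\|\le\rho\}$ is $E$-connected.*

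**Proof.** By compactness of the unit sphere in the span of $L$, there is $c>0$ such that every $\mathbf x\in L$ admits $\mathbf w\in E$ with $\mathbf{xw}\le-c\|\mathbf x\|$. Thus $\|\mathbf x+\mathbf w\|<\|\mathbf x\|$ once $\|\mathbf x\|$ exceeds some $\rho_0$. So from every point of the ball we can descend, inside the ball, to a point of norm at most $\rho_0$.

Join each of the finitely many such points to $\mathbf 0$ by a fixed sequence of $E$-steps. For large $\rho$, these sequences lie in the ball. □

## 3. The Components and the Period of $\Gamma_{\mathbf r}$

Throughout this section $\mathbf r$ is contractive and synchronizing. Write $g(z)=h(z^m)$ with $m$ maximal, so that $m=\gcd\{j\ge1:g_j\ne0\}$.

The last step of the next proof is close to arguments used to characterize positive finiteness and semi-CNS polynomials [1,6].

**Proposition 3.1.** *We have $-\mathbf e_d\notin W^+$ if and only if $g$ is one-signed.*

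**Proof.** If $g$ is one-signed, then all $r_i\le0$. By (1.3), the successors of a vector with nonnegative entries again have nonnegative entries. Hence $-\mathbf e_d\notin W^+$.

Conversely, assume $-\mathbf e_d\notin W^+$.

*Step 1: no nonempty sum of elements of $W^+$ vanishes.* Suppose $\mathbf w_1+\cdots+\mathbf w_s=\mathbf 0$ with $\mathbf w_j\in W^+$, repetitions being allowed. Put $\mathbf y_j=\mathbf w_1+\cdots+\mathbf w_j$, so that $\mathbf y_0=\mathbf y_s=\mathbf 0$. Apply Lemma 2.5 to $\{\mathbf y_0,\ldots,\mathbf y_s\}$. Then

$$\Phi(\mathbf y_j)-\Phi(\mathbf y_{j-1})=k_j\mathbf e_1\qquad(1\le j\le s),$$

where the integers $k_j$ have sum zero and do not all vanish.

If $k_j\ne0$, then $k_j\mathbf e_1$ is reachable from $\mathbf w_j$ and hence lies in $W^+$. By Lemma 2.2(iii), so does $-\operatorname{sgn}(r_1k_j)\mathbf e_d$. Our assumption forces $r_1k_j<0$. Thus all nonzero $k_j$ have the same sign, a contradiction.

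*Step 2: a nonnegative eigenfunctional.* If $\mathbf 0$ were a convex combination of the integer vectors in $W^+$, the coefficients could be chosen rational, contrary to Step 1. Hence some linear functional is strictly positive on the finite set $W^+$. Consider the set $K$ of linear functionals $\lambda$ on $\mathbb R^d$ satisfying

$$\lambda\ge0\text{ on }W^+,\qquad \sum_{\mathbf w\in W^+}\lambda(\mathbf w)=1.$$

It is nonempty and convex, and it is compact because $W^+$ spans $\mathbb R^d$.

For $\mathbf w\in W^+$, the vector $R\mathbf w$ is a convex combination of the successors of $\mathbf w$, which lie in $W^+\cup\{\mathbf 0\}$. So for $\lambda\in K$, the functional $\lambda\circ R$ is nonnegative on $W^+$. It is nonzero because $R$ is invertible. After normalization this defines a continuous map $K\to K$, and Brouwer's theorem yields $\lambda\in K$ and $\mu>0$ with

$$\lambda\circ R=\mu\lambda.$$

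Contractivity gives $\mu<1$. If $\lambda(\mathbf e_d)$ were zero, $\lambda$ would vanish on all $R^n\mathbf e_d$, contrary to Lemma 2.2(ii). We may therefore rescale $\lambda$ by a positive factor so that $\lambda(\mathbf e_d)=1$.

*Step 3: the lowest walk.* Start at $\mathbf x_0=\mathbf e_d$ and always use the second rule in (1.3). Then $\mathbf x_n=R\mathbf x_{n-1}-c_n\mathbf e_d$ with $0\le c_n<1$, and

$$0\le\lambda(\mathbf x_n)=\mu^n\Big(1-\sum_{j=1}^nc_j\mu^{-j}\Big).$$

Consequently $\sum_jc_j\le\mu\sum_jc_j\mu^{-j}\le\mu<1$. In particular $c_n\to0$, so the walk reaches $\mathbf 0$ by Lemma 2.2(i). Its carry polynomial satisfies

$$g(z)a(z)=1-\sum_{j\ge1}c_jz^j.\tag{3.1}$$

The right side has no zero in the closed unit disc, and so neither has $a$. However, $a$ has integer coefficients and $a(0)=1$. If it were nonconstant, the product of its zeros would have modulus at most $1$. Therefore $a=1$, and (3.1) shows that $g$ is one-signed. □

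We turn to the period. Let $\ell$ be the greatest common divisor of the lengths of all walks from $\mathbf e_d$ to $\{\mathbf e_d,-\mathbf e_d\}$. It is positive by Lemma 2.3.

Define the *phase* of $\mathbf x\in W$ as the residue modulo $\ell$ of the length of a walk from $\mathbf e_d$ or $-\mathbf e_d$ to $\mathbf x$. This is well defined, because any two such walks have a common continuation to $\pm\mathbf e_d$. The phase is invariant under negation, increases by $1$ along each edge of $\Gamma_{\mathbf r}$, and is $0$ at $\pm\mathbf e_d$.

**Lemma 3.2.** *Every vertex of $W$ with two successors in $G_{\mathbf r}$ has phase $-1$.*

**Proof.** For $i\in\mathbb Z/\ell\mathbb Z$, let $W_i$ be the set of vertices of phase $i$, and let $L_i$ be the group which it generates.

We first show that every successor of a vector $\mathbf x\in L_i$ lies in $L_{i+1}$. Choose $\mathbf 0=\mathbf y_0,\ldots,\mathbf y_s=\mathbf x$ with consecutive differences in $W_i$. By Lemma 2.4, a successor of $\mathbf x$ has the form

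$$\phi_u(\mathbf y_s)-\phi_u(\mathbf y_0)=\sum_{t=1}^s\big(\phi_u(\mathbf y_t)-\phi_u(\mathbf y_{t-1})\big),$$

and every summand belongs to $W_{i+1}\cup\{\mathbf 0\}$.

Now suppose that a vertex of phase $j-1$ has two successors. They lie in $W_j\cup\{\mathbf 0\}$ and differ by $\mathbf e_d$, so $\pm\mathbf e_d\in L_j$. Following walks from $\pm\mathbf e_d$ and using the preceding paragraph, we get $L_i\subseteq L_{i+j}$ for every $i$. Hence

$$L_0\subseteq L_j\subseteq L_{2j}\subseteq\cdots\subseteq L_{\ell j}=L_0.$$

By Lemma 2.6, there is a finite set $B\subset L_0$ with $|B|\ge2$ which is both $W_0$-connected and $W_j$-connected. Take $n$ and $\Phi$ from Lemma 2.5.

Let $i\in\{0,j\}$. Since $\Phi$ is nonconstant, there are $\mathbf x,\mathbf y\in B$ with $\mathbf x-\mathbf y\in W_i$ and $\Phi(\mathbf x)\ne\Phi(\mathbf y)$. The vertex $\Phi(\mathbf x)-\Phi(\mathbf y)$ has phase $i+n$. By Lemma 2.2(iii), it has a successor $\pm\mathbf e_d$. Thus $i+n+1=0$ in $\mathbb Z/\ell\mathbb Z$. This holds for both $i=0$ and $i=j$, so $j=0$. □

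**Lemma 3.3.** *The carry polynomials generate the unit ideal of $\mathbb Z[z]$.*

**Proof.** For a real sequence $u=(u_n)_{n\ge0}$, put $\mathbf y_{-1}=\mathbf 0$ and $\mathbf y_n=\phi_{u_n}(\mathbf y_{n-1})$. Let $b_n$ be the last entry of $\mathbf y_n$, and set $b_u(z)=\sum_{n\ge0}b_nz^n$. With $b_n=0$ for $n<0$, this is the unique integer series satisfying

$$0\le\sum_{j=0}^dg_jb_{n-j}+u_n<1\qquad(n\ge0).\tag{3.2}$$

Suppose $u$ and $u'$ differ only at the index $s$, and $|u_s-u'_s|<1$. Their trajectories agree before time $s$ and differ by $\mathbf 0$ or $\pm\mathbf e_d$ at time $s$. Afterwards their difference follows a walk in $G_{\mathbf r}$, by Lemma 2.4. So if the trajectories eventually agree, then $b_u-b_{u'}$ is either zero or $\pm z^sa(z)$ for a carry polynomial $a$.

Choose finitely many initial segments $u^{(0)},\ldots,u^{(N)}\in\mathbb R^{d+1}$, leading from $(0,\ldots,0)$ to $-(g_0,\ldots,g_d)$, such that consecutive segments differ in one entry and by less than $1$. At time $d$, their trajectories occupy finitely many points. As in the proof of Lemma 2.5, we can extend all the segments by one common tail so that these trajectories merge.

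For the extended sequences, (3.2) gives $b_{u^{(N)}}=b_{u^{(0)}}+1$. Therefore

$$1=\sum_{t=1}^N\big(b_{u^{(t)}}-b_{u^{(t-1)}}\big),$$

and each summand belongs to the ideal generated by the carry polynomials. □

**Proposition 3.4.** *We have $\ell=m$.*

**Proof.** Consider a walk from $\mathbf e_d$. Since $g\in\mathbb R[z^m]$ and $|\varepsilon_n|<1$, induction in (2.1) shows that $a_n=0$ whenever $m\nmid n$. So the walk can visit $\pm\mathbf e_d$ only at multiples of $m$. This proves $m\mid\ell$.

On the other hand, $\varepsilon_n\ne0$ is possible only if $\mathbf x_{n-1}$ has two successors. By Lemma 3.2, this requires $\ell\mid n$. Let $\zeta$ be a primitive $\ell$th root of unity. By (2.2), every carry polynomial satisfies

$$g(\zeta z)a(\zeta z)=g(z)a(z).\tag{3.3}$$

The polynomials $g(\zeta z)$ and $g(z)$ have the same degree and the same nonzero constant term. If they were different, the first would vanish to a higher order than the second at some $z_0\in\mathbb C$. Then (3.3) would give $a(z_0)=0$ for all carry polynomials, contradicting Lemma 3.3. Hence $g(\zeta z)=g(z)$, and $\ell\mid m$. □

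**Theorem 3.5.** *Let $\mathbf r$ be contractive and synchronizing, and write $g(z)=h(z^m)$ with $m$ maximal.*

*(i) If $h(z)$ is one-signed, then $\Gamma_{\mathbf r}$ is the disjoint union of two strongly connected graphs. They are exchanged by negation, and each has period $m$.*

*(ii) If $h(-z)$ is one-signed, then $\Gamma_{\mathbf r}$ is strongly connected of period $2m$.*

*(iii) Otherwise $\Gamma_{\mathbf r}$ is strongly connected of period $m$.*

**Proof.** By maximality of $m$, the polynomial $h$ has a nonzero coefficient of odd index. Thus the first two cases exclude each other. The statements on components follow from Lemma 2.3 and Proposition 3.1. In case (i), all the walks defining $\ell$ are closed, so the period is $m$ by Proposition 3.4.

Suppose now that $\Gamma_{\mathbf r}$ is strongly connected, with period $\pi$. Let $k$ be the length of a walk from $\mathbf e_d$ to $-\mathbf e_d$. If $k'$ is the length of any such walk, symmetry gives $\pi\mid k+k'$. Hence $\pi\mid2k$ and $m=\ell=\gcd(\pi,k)$. It follows that $\pi\in\{m,2m\}$, and that $\pi=2m$ exactly when

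$$\text{every walk of length }jm\text{ from }\mathbf e_d\text{ to }\pm\mathbf e_d\text{ ends at }(-1)^j\mathbf e_d.\tag{3.4}$$

Let $\tilde{\mathbf r}$ be the parameter belonging to $\tilde g(z)=h(-z^m)$. It is contractive. By (2.1), the substitution

$$\tilde a_n=(-1)^{\lfloor n/m\rfloor}a_n\qquad(n>-d)$$

changes only the signs of the $\varepsilon_n$. It is therefore a bijection between the walks of $G_{\mathbf r}$ and those of $G_{\tilde{\mathbf r}}$, and it preserves the property of reaching $\mathbf 0$. So $\tilde{\mathbf r}$ is synchronizing.

Under this bijection, (3.4) says that $-\mathbf e_d$ is not reachable from $\mathbf e_d$ in $G_{\tilde{\mathbf r}}$. By Proposition 3.1, this is equivalent to $h(-z)$ being one-signed. □

## 4. Results

Let $\alpha$ be an expanding algebraic number with primitive minimal polynomial

$$P(X)=p_dX^d+\cdots+p_1X+p_0\in\mathbb Z[X].$$

Put $q=|p_0|$ and $D=\{0,\ldots,q-1\}$. By Gauss's lemma, $\mathbb Z\cap\alpha\mathbb Z[\alpha]=q\mathbb Z$, so $D$ is a complete residue system of $\mathbb Z[\alpha]$ modulo $\alpha$.

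The *carry graph* $C_\alpha$ has vertex set $\mathbb Z[\alpha]$ and an edge $\xi\to\eta$ whenever $\xi+s=s'+\alpha\eta$ for some $s,s'\in D$. Equivalently, $\xi-\alpha\eta$ is an integer of modulus less than $q$. Let $\Gamma_\alpha$ be the subgraph induced on the nonzero vertices reachable from $\pm q/\alpha$.

We use the following theorem of Steiner and Thuswaldner [13, Theorem 1 and Corollary 1]. For algebraic integers, and thus for the principal automata, it is due to Lagarias and Wang [10].

> Let $\mathbb K_\alpha$ be the product of the completions of $\mathbb Q(\alpha)$ at the places where $|\alpha|>1$, equipped with Haar measure, and embed $\mathbb Z[\alpha]$ diagonally. Let $F\subset\mathbb K_\alpha$ be the nonempty compact set with $\alpha F=\bigcup_{s\in D}(F+s)$. Then $F$ has nonempty interior, and almost every point of $\mathbb K_\alpha$ lies in exactly one of the sets $F+\xi$, $\xi\in\mathbb Z[\alpha]$.

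The next proposition combines this theorem with the usual change of coordinates between polynomial number systems and shift radix systems (cf. [2]).

**Proposition 4.1.** *Let $\mathbf r=(p_d/p_0,\ldots,p_1/p_0)$, so that $g=P/p_0$. Then $\mathbf r$ is contractive and synchronizing, and $\Gamma_{\mathbf r}$ is isomorphic to $\Gamma_\alpha$.*

**Proof.** Contractivity is immediate. Define

$$\psi(\mathbf x)=\sum_{i=1}^dx_i\omega_i,\qquad \omega_i=p_d\alpha^{i-1}+p_{d-1}\alpha^{i-2}+\cdots+p_{d-i+1}.$$

The map $\psi:\mathbb Z^d\to\mathbb Z[\alpha]$ is injective. From $\omega_{i+1}=\alpha\omega_i+p_{d-i}$ and $\alpha\omega_d=-p_0$, we obtain

$$\psi(\mathbf x)-\alpha\psi(x_2,\ldots,x_d,t)=p_0(\mathbf{rx}+t)\qquad(t\in\mathbb Z).\tag{4.1}$$

As $t$ varies, the right side runs through a residue class modulo $q$. It therefore runs through all integers $c$ with $\psi(\mathbf x)-c\in\alpha\mathbb Z[\alpha]$. Moreover, $|c|<q$ is equivalent to $|\mathbf{rx}+t|<1$. Thus $\psi$ maps the successors of $\mathbf x$ onto the successors of $\psi(\mathbf x)$. Since $\psi(\mathbf e_d)=-p_0/\alpha$, this gives the isomorphism.

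It remains to show that every $\xi\in\mathbb Z[\alpha]$ reaches $0$ in $C_\alpha$. Put $D_n=D+\alpha D+\cdots+\alpha^{n-1}D$. Choose an interior point $w$ of $F$ such that each $\alpha^nw$ lies in some tile $F+\xi_n$. Almost every interior point has this property.

The sets $\alpha^{-n}(F+\xi_n)$ and $\alpha^{-n}(F+\xi_n+\xi)$ shrink to $w$. So for large $n$, both $F+\xi_n$ and $F+\xi_n+\xi$ are contained in

$$\alpha^nF=\bigcup_{\eta\in D_n}(F+\eta).$$

Tiles have positive measure and distinct tiles meet in null sets. Hence $\xi_n,\xi_n+\xi\in D_n$. Consequently $\xi=\sum_{j<n}c_j\alpha^j$ with integers $|c_j|<q$, and

$$\xi\to\frac{\xi-c_0}{\alpha}\to\cdots\to0$$

is a walk in $C_\alpha$. □

Theorem 3.5 now gives the answer for all expanding bases.

**Theorem 4.2.** *Let $\alpha$ be an expanding algebraic number, and write its minimal polynomial as $P(X)=Q(X^m)$ with $m$ maximal.*

*(i) If $P$ is one-signed, then $\Gamma_\alpha$ is the disjoint union of two strongly connected graphs of period $m$.*

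*(ii) Otherwise $\Gamma_\alpha$ is strongly connected. Its period is $2m$ if $Q(-X)$ is one-signed, and $m$ if not.*

For two digits this settles the conjecture.

**Theorem 4.3.** *Let $\alpha$ be an expanding algebraic integer of degree $d$ and norm $\pm2$, with monic minimal polynomial $P$. The nonzero states of $\mathfrak A_\alpha$ form a single strongly connected component if and only if $P\ne X^d-2$.*

*For $P=X^d+2$ this component has period $2d$. In all remaining cases its period is $\gcd\{j\ge1:p_j\ne0\}$.*

**Proof.** Here $q=2$, and the edges of $C_\alpha$ are those in (1.1). Since $|r_1|=\frac12$, the only nonzero predecessors of $\mathbf 0$ in $G_{\mathbf r}$ are $\pm\mathbf e_1$. As $\mathbf e_d$ reaches $\mathbf 0$, both belong to $W$. Conversely, their nonzero successors are $\pm\mathbf e_d$. Since $\psi(\mathbf e_1)=1$, the graph on the nonzero states of $\mathfrak A_\alpha$ is exactly $\Gamma_\alpha$.

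Now let $f=1-\sum_{j\ge1}c_jz^j$ be expanding and one-signed, with all $c_j\in\frac12\mathbb Z$. It has no zero in $[0,1]$, so $f(1)>0$ and $\sum_jc_j<1$. Hence $f=1-\frac12z^k$ for some $k$.

Apply this to $P(z)/p_0$ and to $Q(-z)/p_0$. The first is one-signed exactly when $P=X^d-2$. By maximality of $m$, the second is one-signed exactly when $Q(-z)/p_0=1-\frac12z$, that is, when $P=X^d+2$. Theorem 4.2 completes the proof. □

The result can also be stated in terms of multiples of small height.

**Corollary 4.4.** *Let $P\in\mathbb Z[X]$ be primitive, irreducible and expanding, and let $q=|P(0)|$. Then $P$ divides an integer polynomial*

$$q+c_1X+\cdots+c_nX^n\qquad(n\ge1,\ |c_j|<q,\ c_n>0)$$

*if and only if $P$ is not one-signed.*

**Proof.** We may assume $p_0=q$. By Gauss's lemma and (2.2), the multiples with constant term $q$ and all other coefficients of modulus less than $q$ are exactly the products $Pa$ with $a$ a carry polynomial. If $k\mathbf e_1$ is the last nonzero vertex of the corresponding walk, the leading coefficient of $Pa$ is $qr_1k$.

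If this coefficient is positive, then $-\mathbf e_d\in W^+$ by Lemma 2.2(iii). Conversely, if $-\mathbf e_d\in W^+$, then $W^+=-W^+$ contains a pair $\pm k\mathbf e_1$ of predecessors of $\mathbf 0$, so both signs occur. Now apply Propositions 3.1 and 4.1. □

For example,

$$(X^3-2X-2)(X^6-X^5+X^4-X^2+X-1)=X^9-X^8-X^7-X^5-X^4+X^3+2$$

encodes a walk of length $9$ from $-1$ to $1$ in the principal automaton of $X^3-2X-2$.

## 5. Propagation of Carries

Give each edge $\mathbf x\to R\mathbf x+\varepsilon\mathbf e_d$ the probability $1-|\varepsilon|$. Let $s_n(\mathbf x)$ be the probability that the resulting Markov chain, started at $\mathbf x$, is not at $\mathbf 0$ after $n$ steps.

In the setting of Section 4, an edge with $\xi-\alpha\eta=c$ is used by exactly $q-|c|$ input digits. By (4.1), $q^ns_n(\mathbf x)$ is therefore the number of $n$-digit words for which the addition of $\psi(\mathbf x)$ leaves a nonzero carry.

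**Proposition 5.1.** *Let $\mathbf r$ be contractive and synchronizing, and let $m$ be as in Theorem 3.5. There is $\kappa\in(0,1)$ such that, for every $\mathbf x\in\mathbb Z^d\setminus\{\mathbf 0\}$, the sequence $\kappa^{-n}s_n(\mathbf x)$ has a finite positive limit along each residue class modulo $m$. In particular, if $m=1$, then*

$$s_n(\mathbf x)\sim C(\mathbf x)\kappa^n\qquad\text{with }C(\mathbf x)>0.$$

**Proof.** Identify $\mathbf w$ with $-\mathbf w$ in $W$. By Lemma 2.3 and Proposition 3.4, the resulting transition matrix is irreducible of period $m$. It is substochastic and has a row with sum less than $1$, so its spectral radius $\kappa$ lies in $(0,1)$. The Perron–Frobenius theorem proves the assertion for $\mathbf x\in W$.

Drive the three points $\mathbf 0$, $\mathbf x$ and $\mathbf x+\mathbf y$ by the same independent uniform inputs. Lemma 2.4 gives

$$s_n(\mathbf x+\mathbf y)\le s_n(\mathbf x)+s_n(\mathbf y).$$

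Since $W$ is symmetric and generates $\mathbb Z^d$, it follows that

$$s_n(\mathbf v)=O(\kappa^n)\qquad\text{for each }\mathbf v\in\mathbb Z^d.\tag{5.1}$$

Now let $\mathbf x\notin W\cup\{\mathbf 0\}$. Let $V$ be the finite set of vertices outside $W\cup\{\mathbf 0\}$ which are reachable from $\mathbf x$. Denote by $\kappa'$ the spectral radius of the transition matrix restricted to $V$. We claim that $\kappa'<\kappa$.

Suppose not, and take a nonzero nonnegative left eigenvector $\nu$ for $\kappa'$. Its support is closed under taking successors in $V$. By Lemma 2.3, the support contains a vertex $\mathbf y$ with an edge to some $\mathbf w\in W$, of probability $\gamma>0$, say. A walk can use this edge at most once. Summing over the time at which it does so, we get

$$\sum_{\mathbf v\in V}\nu(\mathbf v)s_n(\mathbf v)\ge\sum_{j=0}^{n-1}(\kappa')^j\nu(\mathbf y)\gamma\,s_{n-j-1}(\mathbf w)\ge cn\kappa^n$$

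for some $c>0$. This contradicts (5.1) and proves the claim.

Let $(\mathbf X_n)$ be the chain started at $\mathbf x$, and let $\sigma$ be its exit time from $V$. By the claim, $\Pr(\sigma\ge j)=O(\theta^j)$ for some $\theta<\kappa$. Furthermore,

$$s_n(\mathbf x)=\Pr(\sigma>n)+\sum_{j=1}^n\sum_{\mathbf w\in W}\Pr(\sigma=j,\ \mathbf X_j=\mathbf w)\,s_{n-j}(\mathbf w).$$

Divide by $\kappa^n$ and apply dominated convergence along each residue class modulo $m$. The limits exist, and they are positive because $W$ is reachable from $\mathbf x$. □

## 6. Further Remarks and Conjectures

Irreducibility was used in Section 4 to obtain synchronization from the tiling theorem. Theorem 3.5 and Proposition 5.1 do not need it. For instance, they apply to every contractive real parameter with the finiteness property, since the first rule in (1.3) then leads every vertex to $\mathbf 0$. This includes the parameters of all canonical number systems [2], whether or not the polynomial is irreducible. Parameters which are not synchronizing are not treated here.

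Corollary 4.4 controls the sign of the leading coefficient of a multiple of small height, but for $q\ge3$ it does not show that this coefficient can be taken to be $\pm1$. For monic $P$, that property is equivalent to $\mathbf e_1\in W$. It is the height reducing property, which Kirat, Lau and Rao [9] conjectured for all monic expanding polynomials and which implies connectedness of the associated tile. The present paper does not settle that conjecture. Theorem 4.2 does show that if an irreducible monic expanding $P$ has the property and is not one-signed, then both leading coefficients $1$ and $-1$ occur with constant term $q$.

## References

[1] S. Akiyama, Positive finiteness of number systems, in *Number Theory: Tradition and Modernization*, Dev. Math. 15 (Springer, 2006), 1–10.

[2] S. Akiyama, T. Borbély, H. Brunotte, A. Pethő and J. M. Thuswaldner, Generalized radix representations and dynamical systems I, *Acta Math. Hungar.* **108** (2005), 207–238.

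[3] S. Akiyama, P. Drungilas and J. Jankauskas, Height reducing problem on algebraic integers, *Funct. Approx. Comment. Math.* **47** (2012), 105–119.

[4] S. Akiyama and B. Loridant, Boundary parametrization of self-affine tiles, *J. Math. Soc. Japan* **63** (2011), 525–579.

[5] T. Becker and K. Sutner, Orbits of abelian automaton groups, in *Language and Automata Theory and Applications*, Lecture Notes in Comput. Sci. 11417 (Springer, 2019).

[6] H. Brunotte, Characterization of semi-CNS polynomials, *Acta Cybernet.* **21** (2013), 267–271.

[7] J. Černý, Poznámka k homogénnym experimentom s konečnými automatmi, *Mat.-Fyz. Časopis Sloven. Akad. Vied* **14** (1964), 208–216.

[8] C. Grossack, Extensions of abelian automata groups, arXiv:1903.06997 (2019).

[9] I. Kirat, K.-S. Lau and H. Rao, Expanding polynomials and connectedness of self-affine tiles, *Discrete Comput. Geom.* **31** (2004), 275–286.

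[10] J. C. Lagarias and Y. Wang, Integral self-affine tiles in $\mathbb R^n$, Part II: Lattice tilings, *J. Fourier Anal. Appl.* **3** (1997), 83–102.

[11] V. Nekrashevych and S. Sidki, Automorphisms of the binary tree: state-closed subgroups and dynamics of 1/2-endomorphisms, in *Groups: Topological, Combinatorial and Arithmetic Aspects*, London Math. Soc. Lecture Note Ser. 311 (Cambridge Univ. Press, 2004), 375–404.

[12] T. Okano, *Invertible binary transducers and automorphisms of the binary tree*, Master's thesis, Carnegie Mellon University (2015).

[13] W. Steiner and J. M. Thuswaldner, Rational self-affine tiles, *Trans. Amer. Math. Soc.* **367** (2015), 7863–7894.

[14] M. Weitzer, Characterization algorithms for shift radix systems with finiteness property, *Int. J. Number Theory* **11** (2015), 211–232.
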